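\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
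\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{Conjecture A for half of the newforms of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Lim proved that the dual fine Selmer group of a Galois module
over a cyclotomic $\Zp$-extension is finitely generated over the
coefficient ring, assuming Iwasawa's $\mu=0$ conjecture for a splitting
field of the residual representation. We remove this assumption for half
of the newforms of weight two and level $N$. This holds for almost all
primes $N$, and for all primes $5\le p\le N^{\delta}$ apart from
$O(\log N)$ exceptions, where $\delta>0$ is an absolute constant.
\end{abstract}

\normalsize
\section{Introduction}

Let $R$ be a complete Noetherian local ring with finite residue field of
characteristic $p$, and let $T$ be a finitely generated $R$-module with a
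continuous, finitely ramified action of the absolute Galois group of a
number field $F$. Conjecture A asserts that the dual fine Selmer group
$Y_S(T/F^{\cyc})$ over the cyclotomic $\Zp$-extension is finitely generated
over $R$. It was made by Coates and Sujatha for elliptic curves \cite{CS},
by Jha and Sujatha for modular forms \cite{JS}, and by Lim in general. The
main theorem of Lim \cite[Theorems 3.1 and 3.5]{Lim} deduces it from the
vanishing of the classical $\mu$-invariant of $F(\mu_{2p},T/\m T)$. The
theorem of Ferrero and Washington \cite{FW} supplies this hypothesis for
abelian fields, but not for the field cut out by an irreducible modular
representation.

There has been recent unconditional progress when the motive is fixed and
$p$ is large. Following a bound of Chakravarthy \cite{Ch}, Geng and Zhai
\cite{GZ} proved Conjecture A for a given elliptic curve over $\Q$ at all
but finitely many primes. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} considered
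a given newform of weight two. For all sufficiently large $p$, they bound
the mean of the ordinary analytic $\mu$-invariants over its Galois orbit by
a constant less than one. For a form without complex multiplication, their
constant on the trivial tame branch is about $0.884$. In these results, $p$
has to be large in terms of the form.

We work in the opposite range, where $p$ is small compared with the level.
Let $g$ be the number of newforms of weight two on $\Gamma_0(N)$. For almost
all primes $N$ and every prime $5\le p\le N^{\delta}$, we show that
Conjecture A fails for fewer than $g/2$ of the mod $p$ eigensystems of level
$N$. For all but $O(\log N)$ of these $p$, we deduce that the conclusion of
Lim's theorem holds unconditionally for at least half of the newforms, and
for all deformations of their residual representations (see Theorem
\ref{main}). No ordinarity is assumed. When $\log p/\log\log N$ is large, we
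also obtain nearly half of the forms of root number $-1$, for which the
central $L$-value gives no information.

This falls short of the statement one would most like, namely Conjecture A
for every newform and every $p$. Our argument does not decide any
prescribed form. Moreover, for a fixed $p$ it only bounds the number of
exceptional eigensystems, because we cannot rule out that most newforms of
level $N$ are congruent to one another modulo that $p$.

The approach is as follows. By the work of Kato, a failure of Conjecture A
forces a mod $p$ modular symbol to satisfy many linear relations. Each
relation is a sum along $(p-1)/2$ continued fraction expansions, so it is
sparse when $N$ is large. The solutions define a lattice of rank about $g$.
We show that a Gaussian vector with coordinates of size about $p^{-1/2}$ can
almost be recovered from its class modulo this lattice. The lattice
therefore has large covolume, and there are few solutions. The periodic
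functions used for the recovery are of the kind employed by Aharonov and
Regev \cite{AR}. The principle that local recovery limits the dimension of
a code goes back to Katz and Trevisan \cite{KT}. Continued fractions have
been applied to modular symbols mod $p$ in other ways in \cite{LS,Ch}.

In Section \ref{sec:fine}, we relate Conjecture A to modular symbols. In
Section \ref{sec:main}, we state the main theorem and reduce it to a
dimension bound. Section \ref{sec:cf} contains preliminaries on continued
fractions. These are used in Section \ref{sec:moment} to estimate a second
moment, from which the dimension bound is derived in Section
\ref{sec:volume}. Section \ref{sec:compl} is a complement on $p$-adic
$L$-functions. Two constants are estimated in the Appendix.

\section{Fine Selmer groups and modular symbols}\label{sec:fine}

From now on, $p\ge5$ is a prime and the base field is $\Q$. Let $\m$ be the
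maximal ideal of $R$, and let $S$ be a finite set of places containing $p$,
$\infty$ and the primes ramified in $T$. The module $Y_S(T/\Q^{\cyc})$ is
the Pontryagin dual of the group of classes in
$H^1(G_S(\Q^{\cyc}),T^{\vee}(1))$ which are trivial at all places above $S$.
Write $H^2_S(T)$ for the inverse limit of the groups $H^2(G_S(F),T)$ over
the finite layers $F$ of $\Q^{\cyc}$.

\medskip\noindent\textbf{Conjecture A.} \textit{The $R$-module
$Y_S(T/\Q^{\cyc})$ is finitely generated.}

\medskip
By \cite[Lemmas 2.1 and 3.4]{Lim} and Nakayama's lemma, this is equivalent
to the finiteness of $H^2_S(T/\m T)$. Finiteness is unaffected by extending
the residue field. It is also unaffected by enlarging $S$, as every prime is
finitely decomposed in $\Q^{\cyc}$. We may therefore speak of Conjecture A
for a representation over $\bar\F_p$. Since $H^2_S$ is right exact, the
conjecture holds for $T$ as soon as it holds for all irreducible
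constituents of $T/\m T$ over $\bar\F_p$.

Let $N\ne p$ be a prime, and fix embeddings of $\bar\Q$ in $\mathbb{C}$ and
$\bar\Q_p$. A \textit{newform} will mean a normalized newform
$f\in S_2(\Gamma_0(N))$, with Fourier coefficients $a_m$. Conjugate forms are
counted separately, so there are $g=N/12+O(1)$ newforms. The reduction of
$(a_m)_{m\geq1}$ in $\bar\F_p$ is the \textit{eigensystem} of $f$. We say
that Conjecture A holds for $f$, or for its eigensystem, if it holds for the
constituents of the residual representation $\bar\rho_f$. It then holds for
every pair $(R,T)$ whose residual constituents are among those of
$\bar\rho_f$.

Put $\cG=\mathrm{PGL}_2(\Z)$ and
\[ \iota=\sm{-1}001,\qquad \sigma=\sm0110,\qquad U=\sm1101,\qquad
U'=\sm1011. \]
An \textit{even symbol} on a right $\cG$-set is a function $\phi$ such that
\begin{equation}\label{manin}
\phi(y\iota)=\phi(y),\qquad \phi(y\sigma)=-\phi(y),\qquad
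\phi(y)=\phi(yU)+\phi(yU').
\end{equation}
Let $P=\mathbb{P}^1(\F_N)$, and let $\cM\subset\Z^P$ be the lattice of
integer-valued even symbols on $P$. By \cite{Ma}, $\cM$ is the group of
functionals on $H_1(X_0(N),\mathrm{cusps};\Z)$ fixed by complex conjugation.
It has rank $g+1$. If the convergents of $x=[0;b_1,\dots,b_k]$ have
denominators $q_0=1,q_1,\dots,q_k$, then
\begin{equation}\label{path}
\phi(\{0,x\})=\sum_{j=1}^k\phi(q_j:q_{j-1}).
\end{equation}
Let $\Delta\ni1$ be a set of representatives for $\mu_{p-1}/\{\pm1\}$ in
$\Zp^{\times}$, and put $r=|\Delta|=(p-1)/2$. For a power $q$ of $p$ and
$a\in(\Z/q)^{\times}$, set
\[ \theta_q(\phi,a)=\sum_{\eta\in\Delta}\phi(\{0,\eta a/q\}). \]

Given $f$, let $\cO$ be the valuation ring of the completion of its Hecke
field, with uniformizer $\varpi$. Let $\phi_f\in\cM\otimes\cO$ be the even
part of the period functional of $\omega_f=2\pi if(z)\,dz$, divided by a
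period $\Omega$. We choose $\Omega$ so that $\phi_f$ takes values in the
Hecke field and is nonzero modulo $\varpi$. Criteria of the following type
are known (see \cite[\S10]{EPW} and \cite[\S11]{Ki}). We include a proof for
this normalization.

\begin{prop}\label{criterion}
If Conjecture A fails for $f$, then $\theta_q(\phi_f,a)\in\varpi\cO$ for all
$q$ and $a$.
\end{prop}

\begin{proof}
Conjecture A holds for characters by \cite{FW} and
\cite[Lemma 3.2, Theorem 3.5]{Lim}, so $\bar\rho_f$ is irreducible. It is
then ramified at $N$, by level lowering \cite{Ri}. Let $T$ be the
$f$-eigenlattice in $H^1(X_0(N),\cO)(1)$. Inertia at $N$ provides an element
$\tau\in\Gal(\bar\Q/\Q(\mu_{p^\infty}))$ for which $T/(\tau-1)T$ is free of
rank one.

We use the following results of Kato \cite[Theorems 12.4(3) and 12.5]{Ka}.
His assumption on the Galois image may be replaced by the irreducibility of
$\bar\rho_f$ and the existence of $\tau$; see \cite[\S2.5]{Sk}. The Iwasawa
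cohomology $\mathbf{H}^1(T)$ over $\Q(\mu_{p^\infty})$ is free of rank one.
It contains the zeta element $\mathbf{z}$ attached to the Betti class
$\phi_f$. At every height one prime containing $\varpi$, the length of
$\mathbf{H}^2(T)$ is at most that of
$\mathbf{H}^1(T)/\langle\mathbf{z}\rangle$. Finally, put
$\zeta=\exp(2\pi i/q)$. The dual exponential of $\mathbf{z}$ over
$\Q_p(\zeta)$ is $x\omega_f$, where $x\in\Q(\zeta)\otimes\Q(f)$ satisfies
\begin{equation}\label{kato}
\Omega\sum_{b\in(\Z/q)^\times}h(b)\sigma_b(x)
=\sum_{p\nmid m}a_mh(m)m^{-s}\Big|_{s=1}
\end{equation}
for every even function $h$ on $(\Z/q)^\times$. Here
$\sigma_b(\zeta)=\zeta^b$.

The $\mu_{p-1}$-invariant part of $\mathbf{H}^2(T)$ agrees with $H^2_S(T)$
up to finitely generated $\cO$-modules. Our assumption therefore shows that
$\sum_{\eta\in\mu_{p-1}}\sigma_\eta\mathbf{z}$ is divisible by $\varpi$. Put
$x'=\sum_{\eta\in\mu_{p-1}}\sigma_\eta(x)$ and $\lambda(Z)=\sum a_mZ^m/m$.
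Let $t$ lie in the maximal ideal of $\Zp[\zeta]$. The point of $X_0(N)$ with
Tate parameter $t$, minus the cusp $\infty$, gives a point of $J_0(N)$ whose
logarithm along $\omega_f$ is $\lambda(t)$. Taking the local Tate pairing
with this point, we obtain
\begin{equation}\label{trace}
\Tr_{\Q_p(\zeta)/\Q_p}\big(x'\lambda(t)\big)\in\varpi\cO.
\end{equation}

As in Honda's theory \cite{Ho}, consider the power series
\[ \Phi_a(Z)=\sum_{k\ge0}a_{p^k}p^{-k}
\big((1+Z)^{ap^k}+(1+Z)^{-ap^k}-2\big). \]
The sum converges coefficientwise, and $\Phi_a'\in\cO[[Z]]$. Let $\varphi$
and $\varphi_0$ be the substitutions $Z\mapsto(1+Z)^p-1$ and $Z\mapsto Z^p$.
The Hecke recursion shows that $(1-a_p\varphi/p+\varphi^2/p)\Phi_a$ is
integral. Since $\Phi_a'$ is integral, we have
$\varphi^i\Phi_a\equiv\varphi_0^i\Phi_a$ modulo $p\cO[[Z]]$. Hence the
injective operator $1-a_p\varphi_0/p+\varphi_0^2/p$ sends $\Phi_a$ into
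$Z\cO[[Z]]$. It sends $\lambda(Z^j)$ to $\sum_{p\nmid m}a_mZ^{jm}/m$, and
these series form a topological basis of $Z\cO[[Z]]$. Thus
$\Phi_a=\sum_{j\geq 1}c_j\lambda(Z^j)$ with $c_j\in\cO$, and \eqref{trace}
gives $\Tr(x'\Phi_a(\zeta-1))\in\varpi\cO$.

On the other hand, \eqref{kato} gives
\[ \Tr\big(x\Phi_a(\zeta-1)\big)
=\Omega^{-1}\sum_{m\ge1}a_m(\zeta^{am}+\zeta^{-am}-2)m^{-s}\Big|_{s=1}
=2\phi_f(\{0,a/q\}). \]
Therefore $\Tr(x'\Phi_a(\zeta-1))=4\theta_q(\phi_f,a)$.
\end{proof}

\section{Conjecture A for newforms of prime level}\label{sec:main}

Our main theorem is the following.

\begin{thm}\label{main}
There are an absolute constant $\delta>0$ and a set $\cN$ of primes,
containing all but $O(X^{1-\delta})$ of the primes up to $X$, such that the
following statements hold for every $N\in\cN$.

\smallskip
$(a)$ For every prime $5\le p\le N^{\delta}$, the number of mod $p$
eigensystems of level $N$ for which Conjecture A fails is at most
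\[ \Big(\frac12-\frac1{3000\log p}\Big)g. \]

$(b)$ For all primes $5\le p\le N^\delta$ with at most $9000\log N$
exceptions, Conjecture A holds for at least half of the newforms of level
$N$. For each such newform $f$, the module $Y_S(T/\Q^{\cyc})$ is finitely
generated over $R$ whenever the residual constituents of $T$ are among those
of $\bar\rho_f$.

\smallskip
$(c)$ For the same primes $p$, Conjecture A holds for a proportion at least
$\frac12-O(\log\log N/\log p)$ of the newforms of each root number.
\end{thm}

We give $\RR^P$ its standard inner product. For a saturated sublattice
$L\subseteq\cM$, let $\covol(L)$ be its covolume in $L\otimes\RR$, and put
\[ \cK_q(L)=\{\phi\in L/pL~:~\theta_q(\phi,a)=0
\text{ for all }a\in(\Z/q)^\times\}. \]
The proof of the next proposition occupies Sections
\ref{sec:cf}--\ref{sec:volume}.

\begin{prop}\label{key}
There are $\delta$ and $\cN$ as in Theorem \ref{main} with the following
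property. For $N\in\cN$ and $5\le p\le N^\delta$, there is a power $q$ of
$p$ such that every saturated sublattice $L\subseteq\cM$ of rank $d$
satisfies
\[ \dim\cK_q(L)\cdot\log p\le
\log\covol(L)+\frac d2\log\frac{2p}{5\pi e}+o(N). \]
The error term is uniform in $p$ and $L$.
\end{prop}

To pass from eigensystems to newforms, we need to control congruences. Let
$d_p$ be the $p$-adic valuation of the discriminant of the Hecke algebra
$\mathbb{T}$ of $S_2(\Gamma_0(N))$.

\begin{lem}\label{disc}
There are at least $g-d_p$ eigensystems modulo $p$, and
$\sum_pd_p\log p\le3g\log N$.
\end{lem}

\begin{proof}
The number of eigensystems is the dimension of the reduced quotient of
$\mathbb{T}/p$. This is at least the rank of the trace form modulo $p$,
which is at least $g-d_p$. By Sturm's bound, we can choose linearly
independent Hecke operators $T_{m_1},\dots,T_{m_g}$ with $m_i\le(N+1)/6$.
Their eigenvalues have absolute value at most $2m_i\le N$. The discriminant
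divides the nonzero integer $\det(a_{m_i}(f))^2$, which is at most $N^{3g}$
by Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may remove finitely many primes from $\cN$. The reductions of the symbols
$\phi_f$ belonging to distinct eigensystems are linearly independent. By
Proposition \ref{criterion}, the number to be bounded in (a) is thus at most
$\dim\cK_q(\cM)$. Proposition \ref{key} and Lemma \ref{covol} give
\[ \dim\cK_q(\cM)\cdot\log p\le\frac g2\log\frac{128p}{15\pi e}+o(N). \]
Since $15\pi e>128.096$, we have
$\frac12\log(15\pi e/128)>0.00037>1/3000$. This proves (a).

By Lemma \ref{disc}, all but at most $9000\log N$ primes satisfy
$d_p\le g/(3000\log p)$. For these primes, Conjecture A holds for at least
$g/2$ eigensystems, and hence for at least $g/2$ newforms. This proves (b).

For (c), let $L$ be an eigenlattice of the Atkin--Lehner involution. Its
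rank is $g'+O(1)$, where $g'=g/2+o(g)$ is the number of newforms with the
corresponding root number. The involution sends a Manin symbol to a sum of
$O(\log N)$ Manin symbols. So $L$ is cut out in $\Z^P$ by integral linear
forms of length $O(\log N)$, and Hadamard's inequality gives
$\log\covol(L)\ll N\log\log N$. Hence Conjecture A fails for at most
$g'/2+O(N\log\log N/\log p)$ eigensystems with this root number. There are
at least $g'-d_p$ such eigensystems in all, and (c) follows.
\end{proof}

\begin{remarks}
(a) Finite generation is preserved in a finite Galois $p$-extension, by the
proof of \cite[Theorem 3.5]{Lim}. For the newforms in (b) and (c),
Conjecture A therefore holds over every finite Galois $p$-extension of $\Q$.

\smallskip\noindent
(b) The primes excluded in (b) are explicit: they are those with
$d_p>g/(3000\log p)$.
\end{remarks}

\section{Continued fractions}\label{sec:cf}

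A \textit{word} is a finite sequence $u=(b_1,\dots,b_\ell)$ of positive
integers, and a subword consists of consecutive entries. Write $\|\gamma\|$
for the largest absolute value of an entry of $\gamma\in\cG$, and
$\cG(t)=\{\gamma:\|\gamma\|\le t\}$. Put
\[ m(u)=\sm{b_1}110\cdots\sm{b_\ell}110
=U^{b_1}U'^{\,b_2}U^{b_3}\cdots\,\sigma^\ell,\qquad K(u)=\|m(u)\|. \]
The matrix $m(u)$ determines $u$. The number $K(u)$ is the denominator of
$[0;b_1,\dots,b_\ell]$, and it is unchanged when $u$ is reversed. The numbers
whose expansion begins with $u$ form an interval of length between
$\frac12K(u)^{-2}$ and $K(u)^{-2}$. We shall often use
\begin{equation}\label{mult}
K(u)K(u')\le K(uu')\le2K(u)K(u'),\qquad
\sum_{u\text{ of length }\ell}K(u)^{-2}\le2.
\end{equation}

We first use the relations \eqref{manin} to replace evaluation at a point by
a shorter vector. Every $\gamma\in\cG$ is uniquely of the form
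$\iota^i\omega d$. Here $\omega$ is a product of $|\gamma|\ge0$ factors $U$
and $U'$, the element $d$ lies in the four-group
$\langle\iota,\sigma\rangle$, and $i\in\{0,1\}$, with $i=0$ if $|\gamma|=0$.
The integer $|\gamma|$ is the number of Farey triangles between the edges
$\{0,\infty\}$ and $\gamma\{0,\infty\}$. Let $\chi$ be the character of the
four-group with $\chi(\iota)=1$ and $\chi(\sigma)=-1$. Then
\[ \Pi(\iota^i\omega d)=\tfrac1{12}\chi(d)2^{-|\omega|} \]
is an even symbol on $\cG$.

For $n\geq1$, let $\kappa$ be the restriction of $\Pi$ to $|\gamma|\le n$,
divided by $1-2^{1-n}/3$. For a point $y$ of a $\cG$-set, put
$[y]=\sum_\gamma\kappa(\gamma)\mathbf{1}_{y\gamma}$. An even symbol satisfies
$\sum_{|\omega|=j}\phi(y\iota^i\omega d)=\chi(d)\phi(y)$ for every $j$. It
follows that every real even symbol satisfies
\begin{equation}\label{repro}
\ip{\phi}{[y]}=\phi(y).
\end{equation}
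Finally, working in $\ell^2(\cG)$, we set
\[ Q(u)=\Big\|\sum_{j=0}^\ell[m(b_1,\dots,b_j)]\Big\|^2,
\qquad c_0=0.3996/\pi^2. \]

\begin{lem}\label{energy}
For sufficiently large fixed $n$, the following statements hold.

\smallskip
$(a)$ $\sum_\gamma\kappa(\gamma)^2\le4/45$.

\smallskip
$(b)$ $Q(u)\le0.15\log K(u)+O(1)$ for every word $u$.

\smallskip
$(c)$ For some $c>0$, the sum of $K(u)^{-2}$ over the words of length $\ell$
with $Q(u)>c_0\log K(u)$ is $O(e^{-c\ell})$.
\end{lem}

\begin{proof}
Put $C(\gamma)=\ip{[1]}{[\gamma]}=\sum_h\kappa(h)\kappa(\gamma h)$. Summing
over the edges of the trivalent tree gives
$C(\gamma)\ll(1+|\gamma|)2^{-|\gamma|}$, uniformly in $n$. As $n\to\infty$,
$C(\gamma)$ tends to $\sum_h\Pi(h)\Pi(\gamma h)$. This equals $\Pi(\gamma)$,
by \eqref{repro} applied to $\Pi$. Taking $\gamma=1$ gives (a).

For an irrational number $x=[0;b_1,b_2,\dots]$, put
\[ F(x)=C(1)+2\sum_{j\ge1}C(m(b_1,\dots,b_j)). \]
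As $n\to\infty$, this converges uniformly to
\[ \frac1{12}\Big(1+2\sum_{j\ge1}(-1)^j2^{-(b_1+\dots+b_j)}\Big)
=\frac{1-{?}(x)}{12}, \]
where ${?}(x)$ is Minkowski's question mark function. The function $C$ has
finite support. So if the expansion of $x$ begins with $u$, then
\begin{equation}\label{birk}
Q(u)=\sum_{i=1}^{\ell}F([0;b_i,b_{i+1},\dots])+O_n(1).
\end{equation}
The limit of $F(x)$ is at most $1/24$ if $b_1=1$, and at most $1/12$
otherwise. We have $\ell\le2.08\log K(u)+1$, and at most $1.45\log K(u)$
entries of $u$ exceed $1$. As $(2.08+1.45)/24<0.15$, we obtain (b).

The mean of $(1-{?}(x))/12$ for the Gauss measure is $J/(12\log2)$, where
$J=\int_0^1\log(1+x)\,d{?}(x)$. By Lemma \ref{kinney}, $J<0.3992$. Along the
initial words of almost every $x$, L\'evy's theorem gives
$\ell^{-1}\log K(u)\to\pi^2/(12\log2)$. Put
$\Psi(u)=Q(u)-c_0\log K(u)+c'$. By \eqref{mult} and \eqref{birk}, we may
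choose $c'>0$ so that $\Psi(uu')\le\Psi(u)+\Psi(u')$. The quotient
$\Psi(u)/\ell$ is bounded above. For large $n$, it tends almost everywhere
to a negative constant, by the ergodic theorem. Choosing first $t$ and then
$\ell_0$ large, we obtain from dominated convergence that
\[ \sum_{u\text{ of length }\ell_0}K(u)^{-2}e^{t\Psi(u)/\ell_0}\le\tfrac12. \]
Cutting a word into pieces of length $\ell_0$ now proves (c).
\end{proof}

We fix such an $n$. Let $D$ be the finite set of products $h'h^{-1}$ with
$h,h'$ in the support of $\kappa$. Then $\ip{[y]}{[y']}=0$ unless
$y\in y'D$.

Let $\cV$ be the $\cG$-set of primitive row vectors in $\Z^2$ modulo sign.
For $v\in\cV$, write $|v|$ for its maximum norm and $\bar v$ for its image in
$P$. A vector fixed by $\gamma\ne1$ is killed by a nonzero integer matrix
$\gamma\pm1$. Hence
\begin{equation}\label{free}
v\gamma=v,\ \gamma\ne1\quad\Longrightarrow\quad|v|\le\|\gamma\|+1.
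\end{equation}

Let $q$ be a power of $p$ and $b\in(\Z/q)^\times$. The \textit{word of} $b$
is the expansion $(b_1,\dots,b_k)$, with $b_k\ge2$, of the fractional part of
$b/q$. The \textit{path of} $b$ is the sequence of vectors
\[ v_j(b)=(1,0)m(b_1,\dots,b_j)=(q_j,q_{j-1}),\qquad1\le j\le k. \]
We write $\|x\|_{\RR/\Z}$ for the distance from $x$ to $\Z$.

\begin{lem}\label{close}
If $v_j(b)\gamma=v_{j'}(b')$, then
$\|(b\pm b')/q\|_{\RR/\Z}\le5\|\gamma\|^2|v_j(b)|^{-2}$ for one choice of
sign.
\end{lem}

\begin{proof}
Let $m,m'$ be the matrices of the two initial words, and let $x,x'$ be the
two fractional parts. The entries of $(-x,1)m$ are at most $1/q_j$ in
absolute value. Those of $(-x',1)m'$ are at most
$1/|v_{j'}(b')|\le2\|\gamma\|/q_j$. The matrices $m\gamma$ and $m'$ have the
same first row up to sign. So $(-x',1)m'\gamma^{-1}=\pm(-x'',1)m$ for some
$x''\equiv\pm x'\pmod1$. Comparing first entries gives
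$|x-x''|q_j\le(1+4\|\gamma\|^2)/q_j$.
\end{proof}

The \textit{first half} of the word of $b$ is its longest initial word $u$
with $K(u)\le\sqrt q$. We call the next entry the \textit{middle entry}, and
the remaining entries the \textit{second half}. By \eqref{mult}, the second
half also has $K\le\sqrt q$. For uniformly distributed $b$ and either half,
\begin{equation}\label{halves}
\Pr(\text{the half equals }u)\ll K(u)^{-2}.
\end{equation}
For the first half, this holds because an interval of length
$K(u)^{-2}\ge1/q$ contains at most $2qK(u)^{-2}$ fractions $b/q$. For the
second half, apply the same argument to $q_{k-1}/q=[0;b_k,\dots,b_1]$, noting
that $bq_{k-1}\equiv\pm1\pmod q$.

Put $\alpha=10^{-9}$, and let $X\le q$ be large. We call $b$
\textit{typical} if all entries of its word are at most $X^\alpha$, and every
subword $u$ satisfies
\begin{equation}\label{typ}
Q(u)\le c_0\log K(u)+\alpha\log X.
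\end{equation}

\begin{lem}\label{typical}
There is an absolute constant $0<\beta<\alpha$ such that the proportion of
$b$ which are not typical is $O((\log q)^3X^{-10\beta})$.
\end{lem}

\begin{proof}
If $b_{j+1}>X^\alpha$, then $hb\equiv\pm h'\pmod q$ for positive integers
$h=q_j$ and $h'$ with $hh'\le qX^{-\alpha}$. A pair $(h,h')$ accounts for at
most $2\gcd(h,q)$ values of $b$, and for none unless $\gcd(h,q)$ divides
$h'$. So the proportion of such $b$ is $O(X^{-\alpha}\log q)$.

Choose $c_1>0$ so that words of length less than $c_1\log X$ have
$Q\le\frac\alpha3\log X$. By \eqref{halves}, \eqref{mult} and Lemma
\ref{energy}(c), the probability that a half contains a longer subword with
$Q>c_0\log K$ is $O((\log q)^3X^{-cc_1})$. If there is no such subword, we
obtain \eqref{typ} by cutting $u$ at the middle entry and using
\eqref{birk}.
\end{proof}

\section{A second moment estimate}\label{sec:moment}

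Let $X$ be large, let $5\le p\le X^{2\delta}$, and let $q$ be the least power
of $p$ exceeding $X^{10^4p}$. We write $\E_N$ for the mean over the primes
$N\in[X,2X]$. The notation $A\lesssim A'$ means $A\ll(p\log X)^cA'$ for an
absolute constant $c$. The constant $\delta$ is chosen last, so such a factor
is smaller than any previously fixed power of $X$. Let $\ell_q\lesssim1$ be
an upper bound for the number of possible lengths of words with $K\le q$. Put
\[ H=X^{1/100},\qquad B=X^\beta,\qquad X_0=X^{1/2-\beta},\qquad
s^2=\frac5{4(p-1)}. \]
The choice of $s$ gives $4\pi^2s^2c_0=0.999/r$.

For $a\in(\Z/q)^\times$, let $V(a)$ be the family of vectors $v$ with
$|v|>X_0$ on the $r$ paths of the elements $\eta a$, $\eta\in\Delta$. We call
$a$ \textit{good} for $N$ if it satisfies the following conditions.

\smallskip
$(i)$ Every $\eta a$ is typical.

\smallskip
$(ii)$ If $v,v'\in V(a)$ lie on different paths, then $v'\notin v\cG(H)$.

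\smallskip
$(iii)$ Reduction modulo $N$ is injective on the set $V(a)\cG(H)$.

\smallskip
A \textit{head} is a word $w$ with $X_0<K(w)\le2\sqrt X$. There are $O(X)$
heads. Let $A_w$ be the set of $a$ whose word begins with $w$, followed by an
entry in $(B,2B]$. These are the units for which $a/q$ lies in a certain
interval of length $\asymp K(w)^{-2}B^{-1}\gg(XB)^{-1}$. Each $a$ belongs to
at most $\ell_q$ of the sets $A_w$. Let $A_w^*$ be the set of good elements
of $A_w$.

For $a\in A_w$, let $V_w(a)$ be obtained from $V(a)$ by removing, from the
path of $a$ itself, the vectors belonging to the initial words of $w$
(including $w$). Put
\[ y_w(a)=\sum_{v\in V_w(a)}[\bar v]\in\RR^P,\qquad
\Theta=4\pi^2s^2\ip{y_w(a)}{y_w(a')}. \]
Set $\epsilon_w=1$ if $|A_w^*|<\frac12|A_w|$. Otherwise, set
\[ \epsilon_w=\min\big(1,\ \E_{a,a'\in A_w^*}\,e^{\Theta}-1\big). \]
It will be seen in Section \ref{sec:volume} that the second entry is a
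variance, so $\epsilon_w\ge0$.

\begin{prop}\label{moment}
We have $\E_N\sum_w\epsilon_w\ll X^{1-\beta}$.
\end{prop}

The proof requires four lemmas.

\begin{lem}\label{liouville}
Let $\vartheta\notin\Q$ be of the form $\eta$ or $\eta\pm\eta'$, with
$\eta,\eta'\in\Delta$. For every real $t$, the proportion of $a\in A_w$ with
$\|\vartheta a/q-t\|_{\RR/\Z}\le X^{-3/4}$ is $O(X^{-3/4})$.
\end{lem}

\begin{proof}
For integers $0<|h|\le X$ and $|h'|\le X^4$, the norm of $h\vartheta-h'$ is a
nonzero integer of absolute value at most $(2X^4)^p<q$. So $h\vartheta-h'$ is
not divisible by $q$ in $\Zp$, and $\|h\vartheta/q\|_{\RR/\Z}\ge X^4/q$. The
mean of $\exp(2\pi ih\vartheta a/q)$ over an interval of $\gg qX^{-2}$
integers is therefore $O(X^{-2})$. We conclude by the Erd\H{o}s--Tur\'an
inequality, noting that at least half of these integers are units.
\end{proof}

\begin{lem}\label{good}
We have $\E_N\sum_w(1-|A_w^*|/|A_w|)\lesssim X^{1-9\beta}$.
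\end{lem}

\begin{proof}
By Lemma \ref{typical}, the failure of (i) contributes
$\lesssim XB\cdot X^{-10\beta}$.

If (ii) fails, then Lemma \ref{close} gives
$\|(\eta\pm\eta')a/q\|_{\RR/\Z}\le X^{-3/4}$ for some $\eta\ne\eta'$. If
$\eta\pm\eta'$ is rational, it is $\pm1$. This case cannot occur, since
$\|a/q\|_{\RR/\Z}\gg X^{-1/2}$ on $A_w$. By Lemma \ref{liouville}, (ii) thus
fails on a proportion $\lesssim X^{-3/4}$ of $A_w$.

For a fixed $a$, there are $\lesssim H^8$ pairs of distinct vectors in
$V(a)\cG(H)$. The determinant of a pair is a nonzero integer of size
$O(q^2H^2)$, so it has $O(p)$ prime factors in $[X,2X]$. Hence (iii) fails
for a proportion $\lesssim H^8/X$ of the primes $N$.
\end{proof}

A \textit{contact} is a triple $(v,v',d)\in V_w(a)\times V_w(a')\times D$
with $\bar v=\bar v'd$. It is \textit{exact} if $v=v'd$. We call
$v\in V_w(a)$ \textit{active} if it occurs in a contact. Write
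$\Theta=\sum_\eta\Theta_\eta$, where $\Theta_\eta$ is the contribution of the
path of $\eta a$. Only active vectors contribute, and
$\Theta\le\max_\eta r\Theta_\eta$.

We cover the active vectors of a path by \textit{stretches}. A stretch starts
at the first active vector $v_i$ not yet covered. It ends at the last active
$v_j$ for which the word $u=(b_{i+1},\dots,b_j)$ has $K(u)\le H^{1/3}$. This
word may be empty.

Let $\cW(a')$ consist of the words $u$ with $K(u)\le H$ for which $m(u)$
carries some element of $V(a')D$ into $V(a')D$, together with all their
subwords. This set does not depend on $N$ or $w$. By \eqref{free}, a pair of
elements of $V(a')D$ gives rise to at most one such $u$. So
$|\cW(a')|\lesssim1$.

\begin{lem}\label{stretch}
Let $a,a'\in A_w^*$, and let $u_1,\dots,u_k$ be the words of the stretches
on the path of $\eta a$. Then every $u_t$ lies in $\cW(a')$, and
\[ r\Theta_\eta\le0.999\sum_{t=1}^k\log K(u_t)+50\alpha k\log X. \]
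\end{lem}

\begin{proof}
Consider a stretch from $v_i$ to $v_j$, with word $u$. Lift $\bar v_i$ to
$z_i\in V(a')D$, and put $z_t=z_im(b_{i+1},\dots,b_t)$ for $i\le t\le j$. All
the $z_t$, and the supports of the $[z_t]$, lie in $V(a')\cG(H)$. By (iii) we
have $z_j\in V(a')D$, so that $u\in\cW(a')$. By (iii) again, the contribution
of the stretch to $\ip{y_w(a)}{y_w(a')}$ equals the inner product
\[ \Big\langle\sum_{t=i}^j[z_t],\sum_{v'\in V_w(a')}[v']\Big\rangle \]
in $\ell^2(\cV)$.

Any two vectors $v'$ contributing here differ by a matrix of norm $O(K(u))$.
By (ii), they lie on a single path. Their norms differ by a factor
$O(K(u))$, so they lie in a segment of $V_w(a')$ whose word $u'$ has
$K(u')\ll K(u)$. We restrict the second sum to this segment. By \eqref{free},
the two sums then have squared norms $Q(u)$ and $Q(u')$. The Cauchy--Schwarz
inequality and \eqref{typ} bound the inner product by
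$c_0\log K(u)+2\alpha\log X$. It remains to sum over the stretches and to
note that $2/c_0<50$.
\end{proof}

For $b\in(\Z/q)^\times$, let $M(b,a')\ge1$ be the maximum of
$\prod_t(K(u_t)X^{-\alpha})$ over all families of disjoint subwords
$u_t\in\cW(a')$ of the word of $b$. It does not depend on $N$.

Let $k(b,a')$ be the largest number of vectors that can be chosen on the path
of $b$ subject to two conditions: their reductions lie in the image of
$V(a')D$, and the word between any two consecutive ones has $K>H^{1/3}$.
Lemma \ref{stretch} gives
\begin{equation}\label{theta}
e^\Theta\le\sum_{\eta\in\Delta}M(\eta a,a')^{0.999}X^{51\alpha k(\eta a,a')}.
\end{equation}

\begin{lem}\label{tails}
Let $\E_b$ denote the mean over the typical $b\in(\Z/q)^\times$.

\smallskip
$(a)$ For every $a'$, we have $\E_bM(b,a')\lesssim X^{2\alpha}$.

\smallskip
$(b)$ If $a'$ is good for $N$, then $\E_bX^{k(b,a')/1000}\lesssim X^{1.002}$.
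\end{lem}

\begin{proof}
(a) Define $M_1$ and $M_2$ in the same way for the two halves. At most one
$u_t$ contains the middle entry, and this entry is at most $X^\alpha$. Hence
$M\le4X^{2\alpha}M_1M_2\le2X^{2\alpha}(M_1^2+M_2^2)$. A half with $j$ marked
subwords consists of these and of $j+1$ arbitrary words. By \eqref{halves}
and \eqref{mult},
\[ \E_bM_i^2\ll\sum_{j\ge0}(2\ell_q)^{j+1}
\big(|\cW(a')|X^{-2\alpha}\big)^j\lesssim1. \]

(b) Given $y\in P$ and $z\in V(a')D$, there is at most one word $u$ with
$K(u)\le H^{2/5}$ and $ym(u)=\bar z$. Indeed, two such words would give
$\gamma\ne1$ of norm at most $2H^{4/5}$ fixing $\bar z$. By (iii) it would
fix $z$, contrary to \eqref{free}.

Let $k_1$ and $k_2$ be the numbers of chosen vectors before and after the
middle entry. Between two consecutive chosen vectors, take the shortest final
subword with $K>H^{1/3}$. As $b$ is typical, it has $K\le H^{2/5}$. So if
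$k_i\ge j+1$, the $i$-th half contains $j$ disjoint subwords with
$H^{1/3}<K\le H^{2/5}$, each leading into the image of $V(a')D$. There are
$N+1$ possibilities for the point of $P$ at which the half starts. Given this
point and the preceding entries, each marked subword has at most $|V(a')D|$
possibilities. By \eqref{halves} and \eqref{mult},
\[ \Pr(k_i\ge j+1)\ll X(2\ell_q)^{j+1}\big(|V(a')D|H^{-2/3}\big)^j
\lesssim X^{1-j/200}. \]
The assertion follows, because
$X^{(k_1+k_2)/1000}\le X^{k_1/500}+X^{k_2/500}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Define a measure $\nu$ of mass $O(1)$ on quadruples $(N,w,a,a')$ by
\[ \int F\,d\nu=\frac1X\,\E_N\sum_w\frac1{|A_w|^2}\sum_{a,a'\in A_w^*}F. \]
If there is no contact, then $\Theta=0$. By Lemma \ref{good}, it thus
suffices to show that the integral of $e^\Theta$ over the quadruples having a
contact is $O(X^{-\beta})$. If $F\ge0$ does not depend on $w$, the lower bound
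for $|A_w|$ gives
\begin{equation}\label{uncond}
\int F\,d\nu\lesssim X^{1+2\beta}\,\E_N\E_{a,a'}
\big(F\cdot\mathbf{1}_{a,a'\text{ good}}\big),
\end{equation}
where $a$ and $a'$ now run independently over $(\Z/q)^\times$.

\medskip
\textit{Case 1: some contact is not exact.} Call this set $\mathcal{I}$. For
fixed $a$ and $a'$, the determinant argument of Lemma \ref{good} shows that
only a proportion $\lesssim1/X$ of the primes $N$ admit an inexact contact
for some $w$. Hence $\nu(\mathcal{I})\lesssim1/X$. Since $M$ is independent
of $N$, Lemma \ref{tails}(a) and \eqref{uncond} also give
\[ \int_{\mathcal{I}}M(\eta a,a')\,d\nu\lesssim X^{2\alpha+2\beta}. \]
Lemma \ref{tails}(b) and the bound $|A_w|\gg q/(XB)$ give
$\int X^{k(\eta a,a')/1000}d\nu\ll X^3$. We apply H\"older's inequality to
\eqref{theta} with the weights $0.999$, $0.0001$ and $0.0009$. As
$51\alpha\cdot10^4<1/1000$, this gives
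\[ \int_{\mathcal{I}}e^\Theta d\nu\lesssim
X^{2\alpha+2\beta+0.0003-0.0009}, \]
which is more than enough.

\medskip
In the remaining cases, all contacts are exact. Let $\tau X_0$ be the largest
norm of an active vector, so that $1<\tau\le q$. In Lemma \ref{stretch}, we
have $\prod_tK(u_t)\le\tau$ and $k\le1+300\log\tau/\log X$, by \eqref{mult}.
Therefore
\begin{equation}\label{exact}
e^\Theta\le X^{50\alpha}\tau^{0.9995}.
\end{equation}

\textit{Case 2: $\tau\ge X^{1/10}$.} If $\tau\ge t$, then Lemma \ref{close}
gives $\|(\eta a\pm\eta'a')/q\|_{\RR/\Z}\ll(tX_0)^{-2}$ for some $\eta$ and
$\eta'$. By \eqref{uncond}, this set has measure
$\lesssim X^{4\beta}t^{-2}+X^2/q$. We sum \eqref{exact} over dyadic ranges of
$\tau$, and obtain a contribution
\[ \lesssim X^{50\alpha}\big(X^{4\beta-1/10}+X^2q^{-0.0005}\big)
\ll X^{-1/20}. \]

\textit{Case 3: $\tau<X^{1/10}$, and some contact involves the path of
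$\eta a$ or of $\eta a'$ with $\eta\ne1$.} Fixing the other variable and
applying Lemmas \ref{close} and \ref{liouville}, we see that this set has
measure $\lesssim X^{-3/4}$. By \eqref{exact}, it contributes $O(X^{-1/2})$.

\medskip
\textit{Case 4: $\tau<X^{1/10}$, and all contacts are between the paths of
$a$ and $a'$ themselves.} On these two paths, the first vector after the head
has norm between $BK(w)$ and $3BK(w)$. Write $\tau X_0=tBK(w)$, so that
$1\le t\le X^{1/10}$. The vectors in contact lie in two segments which start
at these first vectors, and whose words have $K\ll t$. As all contacts are
exact, the inner product may be computed in $\ell^2(\cV)$. By \eqref{free},
the Cauchy--Schwarz inequality and Lemma \ref{energy}(b),
\[ \Theta\le\frac{5\pi^2}{p-1}\cdot0.15\log t+O(1)\le1.9\log t+O(1). \]
Here we have used $p\ge5$. By Lemma \ref{close}, we also have
$\|(a\pm a')/q\|_{\RR/\Z}\ll(tBK(w))^{-2}$. For fixed $a'$ and $t$ in a dyadic
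range, this holds for a proportion $O(B^{-1}t^{-2})$ of $A_w$. The sum over
dyadic ranges is $O(1/B)$, as required.
\end{proof}

\section{The dimension bound}\label{sec:volume}

\begin{proof}[Proof of Proposition \ref{key}]
Let $X$ run over the large powers of $2$. We put a prime $N\in[X,2X]$ in
$\cN$ if $\sum_w\epsilon_w\le X^{1-\beta/2}$ for every prime
$5\le p\le X^{2\delta}$. By Proposition \ref{moment}, the proportion of primes
omitted is $O(X^{2\delta-\beta/2})$. This is $O(X^{-\delta})$ when $\delta$ is
small. Fix $N\in\cN$, $p$ and $L$, and keep the notation of Section
\ref{sec:moment}.

Let $\cK'$ consist of the elements of $\cK_q(L)$ which vanish at $\bar v$
whenever $|v|\le X_0$. Its codimension is $O(X_0^2)=o(N/\log p)$, so it
suffices to bound $\dim\cK'$. Put
\[ \Lambda=\{\lambda\in p^{-1}L~:~p\lambda\bmod pL\in\cK'\}. \]
Then $\covol(\Lambda)=p^{-\dim\cK'}\covol(L)$. Let $\xi\in\RR^P$ be a random
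vector with independent normal coordinates of mean $0$ and variance $s^2$. We
shall find a set of probability at least $1/3$ which meets each coset of
$\Lambda$ in few points.

\medskip
\textit{Recovery modulo $L$.} For a head $w$, let $t_w$ be the sum of the
$[\bar v]$, where $v=(1,0)m(w')$ and $w'$ runs over the initial words of $w$
with $K(w')>X_0$. By \eqref{path} and \eqref{repro}, we have
$\ip{\lambda}{t_w+y_w(a)}\in\Z$ for all $\lambda\in\Lambda$ and $a\in A_w$.
Write $\ee(x)=\exp(2\pi ix)$. When $|A_w^*|\geq\frac12|A_w|$, consider the
$\Lambda$-periodic function
\[ F_w(\xi)=\E_{a\in A_w^*}\exp\big(2\pi^2s^2\|y_w(a)\|^2\big)\,
\ee\big(\ip{\xi}{t_w+y_w(a)}\big). \]
From $\E_\xi\,\ee(\ip{\xi}{y})=\exp(-2\pi^2s^2\|y\|^2)$, we obtain
\[ \E_\xi\big|F_w(\xi)-\ee(\ip{\xi}{t_w})\big|^2
=\E_{a,a'\in A_w^*}\,e^\Theta-1. \]
Say that $w$ is \textit{lost} at $\xi$ if $\epsilon_w=1$ or
$|F_w(\xi)-\ee(\ip{\xi}{t_w})|\ge1/p$. This has probability at most
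$p^2\epsilon_w$. So with probability $1-o(1)$,
\begin{equation}\label{c1}
\text{at most }X^{1-\beta/3}\text{ heads are lost at }\xi.
\end{equation}

Suppose that $\xi$ and $\xi+\lambda$ both satisfy \eqref{c1}, where
$\lambda\in\Lambda$. If $w$ is lost at neither point, then
$|\ee(\ip{\lambda}{t_w})-1|<2/p$. As $\ip{\lambda}{t_w}\in p^{-1}\Z$, this
forces $\ip{\lambda}{t_w}\in\Z$. The family $(\ip{\lambda}{t_w}\bmod1)_w$
therefore has at most $2X^{1-\beta/3}$ nonzero members, and there are
$e^{o(N)}$ possibilities for it.

This family determines $\lambda$ modulo $L$. Indeed, by Minkowski's theorem,
each point of $P$ is $\bar v$ for some $v$ with $|v|\le\sqrt N$. By
\eqref{manin}, we may suppose that $v=(h,h')$ with $h\ge h'\ge0$. If
$h\le X_0$, then $\lambda(\bar v)\in\Z$. Otherwise $v=(1,0)m(w)$ for a head
$w$, and $\lambda(\bar v)=\ip{\lambda}{t_w-t_{w^-}}$. Here $w^-$ is $w$ without
its last entry, and $t_{w^-}=0$ if $w^-$ is not a head. Thus $\lambda$ is
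determined modulo $\Z^P$, and hence modulo the saturated lattice $L$.

\medskip
\textit{Recovery within a coset of $L$.} Choose a set $P_1\subset P$ of $d$
points such that restriction $L\to\Z^{P_1}$ is injective. For $y\in P_1$, put
$n_y(\xi)=\lfloor\ip{\xi}{[y]}+\frac12\rfloor$. For $\lambda\in L$, we have
$n_y(\xi+\lambda)=n_y(\xi)+\lambda(y)$. So the vector $(n_y)$ separates the
points of a coset of $L$.

The variance of $\ip{\xi}{[y]}$ is always bounded. Apart from the $O(1)$
points fixed by a nontrivial element of $D$, it is at most
$4s^2/45=1/(9(p-1))$, by Lemma \ref{energy}(a). For a standard normal variable
$Z$, we have $\Pr(|Z|\ge t)\le\sqrt{2/\pi}\,t^{-1}e^{-t^2/2}$. Summing this over
the odd multiples $t$ of $\frac32\sqrt{p-1}\geq3$ gives
\[ \E_\xi|n_y|\le0.27e^{-9(p-1)/8}<e^{-p}. \]
Hence, with probability at least $1/2$,
\begin{equation}\label{c2}
\sum_{y\in P_1}|n_y(\xi)|\le2e^{-p}d+O(1).
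\end{equation}
For $0<z<1$, the number of vectors in $\Z^d$ of $\ell^1$-norm at most $t$ is
at most $z^{-t}\big(\frac{1+z}{1-z}\big)^d$. Take $z=e^{-p}$, and note that
$(2p+3)e^{-p}\le1/(2p)$ for $p\geq5$. We find that \eqref{c2} allows at most
$\exp(d/(2p)+o(N))$ vectors.

\medskip
\textit{The volume estimate.} Let $\xi_L$ be the projection of $\xi$ to
$L\otimes\RR$. By Chebyshev's inequality,
$\|\xi_L\|^2\ge s^2(d-N^{2/3})$ with probability $1-o(1)$. Let $\Xi$ be the set
on which this inequality, \eqref{c1} and \eqref{c2} all hold. It has
probability at least $1/3$, and it meets each coset of $\Lambda$ in at most
$\exp(d/(2p)+o(N))$ points.

By Fubini's theorem, some slice of $\Xi$ parallel to $L\otimes\RR$ has
$d$-dimensional Gaussian measure at least $1/3$. The Gaussian density on this
slice is at most $(2\pi es^2)^{-d/2}e^{o(N)}$. The volume of the slice is at
most $\exp(d/(2p)+o(N))\covol(\Lambda)$. Therefore
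\[ \dim\cK'\cdot\log p\le\log\covol(L)
+\frac d2\Big(\log\frac{2(p-1)}{5\pi e}+\frac1p\Big)+o(N). \]
The proposition follows, because $\log(p-1)+1/p<\log p$.
\end{proof}

\section{Complement: On the analytic $\mu$-invariant}\label{sec:compl}

The same proof gives information on the analytic form of Greenberg's $\mu=0$
conjecture. We normalize the $p$-adic $L$-function of an ordinary newform $f$
by the symbol $\phi_f$, and consider its trivial tame branch.

\begin{prop}
Theorem \ref{main} remains true if, in addition to Conjecture A, one requires
the analytic $\mu$-invariant of $f$ to vanish whenever $f$ is ordinary at $p$.
\end{prop}

\begin{proof}
Let $\alpha_p$ be the unit root, and put
$S_j(a)=\sum_{\eta\in\mu_{p-1}}\phi_f(\{\infty,\eta a/p^j\})$. The measure
defining the $p$-adic $L$-function gives the class of $a$ in
$(\Z/p^j)^\times/\mu_{p-1}$ the mass
$\alpha_p^{-j}(S_j(a)-\alpha_p^{-1}S_{j-1}(a))$. The function $S_1$ is constant
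on units. If the $\mu$-invariant is positive, it follows by induction that
every $S_j$ is constant modulo $\varpi$. Hence $\theta_q(\phi_f,a)$ modulo
$\varpi$ is independent of $a$. The symbols in $L/pL$ with this property form
a space of dimension at most $\dim\cK_q(L)+1$. The extra dimension is absorbed
by the error term in Proposition \ref{key}.
\end{proof}

\appendix
\renewcommand\thesection{Appendix \Alph{section}}
\section{On two constants}
\renewcommand\thesection{\Alph{section}}

The first constant occurs in Kinney's formula for the dimension of the
Minkowski measure \cite{Kin}. A rough bound is enough for us.

\begin{lem}\label{kinney}
We have $J=\int_0^1\log(1+x)\,d{?}(x)<0.3992$.
\end{lem}

\begin{proof}
The measure $d{?}$ is invariant under $x\mapsto1-x$. By Jensen's inequality,
\[ 2J=\int_0^1\log\big(\tfrac94-(x-\tfrac12)^2\big)\,d{?}(x)
\le\log\Big(\tfrac94-\int_0^1(x-\tfrac12)^2\,d{?}(x)\Big). \]
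The values of ${?}$ at $\frac15,\frac14,\frac13,\frac25$ are
$\frac1{16},\frac18,\frac14,\frac38$. So the last integral is at least
\[ 2\big(\tfrac1{16}\cdot\tfrac9{100}+\tfrac1{16}\cdot\tfrac1{16}
+\tfrac18\cdot\tfrac1{36}+\tfrac18\cdot\tfrac1{100}\big)>0.0285. \]
Hence $2J<\log2.2215<0.7984$.
\end{proof}

\begin{lem}\label{covol}
As $N\to\infty$, we have $\covol(\cM)^2\le(64/3)^ge^{o(N)}$.
\end{lem}

\begin{proof}
A fixed $\gamma\ne1$ in $\cG$ has at most two fixed points in $P$ when $N$ is
large. The lattice defined by the first two relations in \eqref{manin} has an
orthogonal basis, indexed by orbits of $\langle\iota,\sigma\rangle$, whose
members have length at most $2$. In this basis, $\cM$ is the kernel of an
integer matrix $A$ with bounded absolute row and column sums. There is one row
for each orbit on $P$ of the stabilizer of the Farey triangle
$\{0,1,\infty\}$. So $A$ has $N/6+O(1)=2g+O(1)$ rows.

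The kernel of $A$ has the same covolume as the saturation of its row lattice.
The square of this covolume is at most the Gram determinant of a maximal
independent set of rows. This is in turn at most the product $\det'(AA^t)$ of
the nonzero eigenvalues of $AA^t$. Thus $\covol(\cM)^2\le4^{g+1}\det'(AA^t)$.

If $P$ is replaced by $\cG$, then $AA^t$ becomes the Laplacian of the
trivalent tree, after changing the signs of some rows. For each fixed $j$, all
but $O_j(1)$ diagonal entries of $(AA^t)^j$ agree with those for the tree. The
eigenvalue distribution of $AA^t$ therefore converges to the spectral measure
of this Laplacian. That measure is supported in $[3-2\sqrt2,3+2\sqrt2]$, and
the integral of $\log x$ against it is $\log(4/\sqrt3)$ (see \cite{McK,Ly}).
Omitting the eigenvalues below $1/10$ can only increase $\det'(AA^t)$. Hence
$\det'(AA^t)\le(16/3)^ge^{o(N)}$, and the lemma follows.
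\end{proof}

\end{document}
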